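\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rH}{\overline H}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\actdim}{actdim}
\DeclareMathOperator{\obdim}{obdim}
\DeclareMathOperator{\gdim}{gd}
\DeclareMathOperator{\sal}{Sal}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}

\begin{document}
\title{The action dimension of an Artin group and the mod $2$ homology of its nerve}
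\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an Artin group whose nerve $L$ has dimension $d$. Davis and Huang showed that the action dimension of $A$ is at least $2d+2$ when $L$ has nonzero mod $2$ homology in degree $d$. We prove the corresponding bound in every degree: if $\rH_k(L;\zz/2)\neq0$, then $\actdim A\ge 2k+2$. Hence the Action Dimension Conjecture holds for every Artin group that satisfies the $K(\pi,1)$-Conjecture, in particular for all right-angled Artin groups. For the same groups, when $d\ne2$, we also prove the converse of the theorem of Davis and Huang: if $\rH_d(L;\zz/2)=0$, then $\actdim A\le 2d+1$.
\smallskip

\noindent\textbf{AMS classification numbers}. Primary: 20F36, 20F65, 57Q35, 57S30. Secondary: 20F55, 20J06.
\end{abstract}

\section*{Introduction}

The \emph{action dimension} of a discrete group $\Gamma$, written $\actdim\Gamma$, is the least $m$ such that $\Gamma$ acts properly on a contractible $m$-manifold. Upper bounds come from thickening a model for $B\Gamma$ to a manifold. A finite $n$-complex can always be thickened, up to homotopy, in dimension $2n$. Lower bounds come from a theorem of Bestvina, Kapovich and Kleiner \cite{bkk}: if a finite complex ``at infinity'' in $\Gamma$ is an $m$-obstructor, in the sense of van Kampen's embedding obstruction, then $\actdim\Gamma\ge m+2$.

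Let $(W,S)$ be a Coxeter system with $S$ finite and nonempty, and let $(m_{st})$ be its Coxeter matrix. The \emph{Artin group} $A$ has generators $a_s$, $s\in S$. Whenever $s\ne t$ and $m_{st}<\infty$, the two alternating words of length $m_{st}$ in $a_s$ and $a_t$ are set equal. A subset $T\subseteq S$ is \emph{spherical} if it generates a finite subgroup $W_T$ of $W$. The nonempty spherical subsets are the simplices of the \emph{nerve} $L$. Throughout, $d=\dim L$, and $\rH_*$ denotes reduced homology.

The group $A$ is the fundamental group of a finite $(d+1)$-complex, the \emph{Salvetti complex} $\sal S$. The \emph{$K(\pi,1)$-Conjecture} asserts that $\sal S$ is aspherical. Charney and Davis \cite{cd} proved this when $L$ is a flag complex, which includes the \emph{right-angled} case, where $m_{st}\in\{2,\infty\}$ for $s\ne t$. A proof for all Artin groups is announced in the recent preprint \cite{openai}. We do not use that preprint, and we list the conjecture as a hypothesis wherever it is needed. Granting \cite{openai}, this hypothesis can be deleted everywhere.

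Davis and Huang \cite{dh} proved that $\actdim A\ge 2d+2$ if $\rH_d(L;\zz/2)\neq0$. We extend their theorem to all degrees and prove its converse.

\begin{mainthm}\textup{(Theorems~\ref{t:lower} and~\ref{t:upper}).}
Let $A$ be an Artin group with nerve $L$ of dimension $d$.
\begin{enumerate}[\upshape(1)]
\item If $\rH_k(L;\zz/2)\ne0$ for some $k\ge 0$, then $\actdim A\ge 2k+2$.
\item Suppose that $d\neq2$ and that the $K(\pi,1)$-Conjecture holds for $A$. If $\rH_d(L;\zz/2)=0$, then $\actdim A\le 2d+1$. Thus $\actdim A=2d+2$ if and only if $\rH_d(L;\zz/2)\neq0$.
\end{enumerate}
\end{mainthm}

Part (1) is new even for right-angled Artin groups. For these, Avramidi, Davis, Okun and Schreve \cite{ados} obtained the bound $2k+2$ from a $k$-cycle satisfying an extra hypothesis, the ``$*$-condition,'' which is automatic when $k=d$. Some further cases in which it holds were noted by Schreve \cite[Remark~3.5]{dh}. It is pointed out in \cite[\S7]{ados} that removing this hypothesis would prove the Action Dimension Conjecture of Davis and Okun \cite{do} for all right-angled Artin groups. Part (1) does so, and it gives the conjecture for every Artin group with aspherical Salvetti complex (Corollary~\ref{c:adc}).

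For part (1) we use the complex at infinity found in \cite{dh}. What is new is the cycle on which its van Kampen obstruction is evaluated. The cycle of \cite{ados} is made from a $k$-cycle and one of its simplices. Ours is made from a $k$-cycle and a $k$-\emph{cocycle}, and it has correction terms that come from the simplices of dimension greater than $k$. The obstruction evaluates on it to the pairing of the cocycle with the cycle (Section~\ref{s:vk}).

Part (2) was proved for right-angled Artin groups in \cite{ados}, by embedding them in right-angled Coxeter groups. For general Artin groups, Le \cite{le} proved it under the stronger assumption $H^d(L;\zz)=0$; see also Davis, Le and Schreve \cite{dls}, who conjecture the mod $2$ statement in their introduction. The case left open is that in which $H^d(L;\zz)$ is a nontrivial finite group of odd order. To treat it, we construct a $(2d+2)$-dimensional thickening of $\sal S$ whose self-intersection class then has odd order (Section~\ref{s:model}), and we show that such a thickening can be traded for one of dimension $2d+1$ (Section~\ref{s:thick}). The case $d=2$ of part (2) is not settled here.

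\section{Preliminaries}

\subsection{Spherical Artin groups}\label{ss:artin}
The complex $\sal S$ has one cell of dimension $|T|$ for each spherical subset $T$, including $T=\emptyset$ \cite{sal}. The cells indexed by the subsets of $T$ form the Salvetti complex $\sal T$ of the Artin group $A_T$, and the $1$-cells represent the generators $a_s$.

Let $T$ be spherical, and let $\mathcal M_T$ be the complement of the reflecting hyperplanes in the complexified reflection representation of $W_T$. This is the set of points with trivial stabilizer. By \cite{brieskorn,deligne,sal}, both $\mathcal M_T/W_T$ and $\sal T$ are models for $BA_T$. If the base point of $\mathcal M_T/W_T$ is taken in the open real fundamental chamber, then $a_s$ is represented by a positive half turn around the wall of $s$.

\subsection{Obstructors}
\begin{definition}[\cite{bkk}]\label{d:obstructor}
A finite simplicial complex $N$ of dimension at most $m$ is an \emph{$m$-obstructor} if it has a collection $\Sigma$ of unordered pairs $\{a,b\}$ of disjoint simplices, with $\dim a+\dim b=m$, such that:
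\begin{enumerate}[(i)]
\item $\Sigma$ is a mod $2$ cycle in the quotient of $\bigcup_{a\cap b=\emptyset}a\times b$ by the interchange of factors;
\item for some general position map $h:N\to\rr^m$, the number $\sum_{\{a,b\}\in\Sigma}|h(a)\cap h(b)|$ is odd;
\item each $m$-simplex is paired in $\Sigma$ with an even number of vertices.
\end{enumerate}
\end{definition}

One writes ``$N\subset\partial\Gamma$'' if there is a proper, expanding, Lipschitz map to $\Gamma$ from the $0$-skeleton of the infinite cone on $N$. This property passes to subcomplexes of $N$. The \emph{obstructor dimension} $\obdim\Gamma$ is the supremum of $m+2$ over the $m$-obstructors $N$ with ``$N\subset\partial\Gamma$''. We use two results of \cite{bkk}. The first is the inequality
\begin{equation}\label{e:bkk}
\obdim\Gamma\le\actdim\Gamma .
\end{equation}
The second is the Cone Lemma: the finite cone on an $m$-obstructor is an $(m+1)$-obstructor.

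\subsection{The complex of standard abelian subgroups}
Let $J$ be a finite simplicial complex. Its \emph{octahedralization} $OJ$ has two vertices $v^+,v^-$ for each vertex $v$ of $J$. A simplex of $OJ$ is obtained from a simplex of $J$ by giving each vertex a sign. Forgetting signs is a simplicial map $p:OJ\to J$.

Davis and Huang define a subdivision $L_\oslash$ of $L$. Its vertices are the barycenters of the \emph{irreducible} spherical subsets, that is, those whose Coxeter diagram is connected and nonempty. The irreducible components of any spherical subset span a simplex of $L_\oslash$.

\begin{theorem}[{\cite[Lemma~1.9 and Theorem~4.4]{dh}}]\label{t:dh}
The subdivision $L_\oslash$ is a flag complex, and ``$OL_\oslash\subset\partial A$''.
\end{theorem}

\section{The van Kampen obstruction of an octahedralization}\label{s:vk}

In this section coefficients are in $\zz/2$, and $J$ is a finite flag complex whose vertices are totally ordered. We identify a simplex with its vertex set, regard $\emptyset$ as a simplex, and abbreviate $\alpha\cup\{v\}$ to $\alpha v$. Fix $k\ge1$, a $k$-cycle $M$ on $J$ and a $k$-cocycle $\phi$ on $J$.

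\subsection{Adding higher terms to a cocycle}

\begin{lemma}\label{l:psi}
There is a function $\psi$ from the simplices of $J$ to $\zz/2$ that vanishes in dimensions less than $k$, equals $\phi$ in dimension $k$, and satisfies
\begin{equation}\label{e:psi}
\sum_{\gamma\subseteq\beta}\psi(\gamma)=\psi(\beta)\qquad\text{for all }\beta\in J.
\end{equation}
\end{lemma}

\begin{proof}
Take a commuting variable $z_v$ for each vertex and put $z_\gamma=\prod_{v\in\gamma}z_v$. Let $R$ be the quotient of the polynomial ring over $\zz/2$ by the monomials $z_v^2$ and $z_\gamma$, $\gamma\notin J$. The $z_\gamma$ with $\gamma\in J$ form a basis, so we may identify $R$ with the space of functions on simplices. The coboundary operator is then multiplication by $\sum_v z_v$.

The substitution
\[
\theta(z_v)=z_v\prod_{u<v}(1+z_u)
\]
takes each monomial to a multiple of itself, so it defines a ring endomorphism of $R$. The element $\psi=\theta(\phi)$ is $\phi$ plus terms of higher degree. Put $P=\prod_v(1+z_v)$. The sum $\sum_v\theta(z_v)$ telescopes to $P-1$. So, applying $\theta$ to the equation $(\sum_v z_v)\phi=0$ gives $P\psi=\psi$. The coefficients of $z_\beta$ on the two sides give \eqref{e:psi}.
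\end{proof}

(Comparing $\sum z_v$ with $P-1$ is a familiar device in the theory of rank varieties, cf.~\cite{carlson}.) For simplices $\alpha,\beta$ of $J$, define
\[
f(\alpha,\beta)=
\begin{cases}
\displaystyle\sum_{\beta\subseteq\gamma\subseteq\alpha\cup\beta}\psi(\gamma),&\text{if $\alpha\cap\beta=\emptyset$ and $\alpha\cup\beta\in J$;}\\
0,&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{l:f}
The function $f$ has the following properties.
\begin{enumerate}[\upshape(i)]
\item $f(\alpha,\emptyset)=f(\emptyset,\alpha)=\psi(\alpha)$.
\item If $v\notin\alpha\cup\beta$ and $\alpha v,\beta v\in J$, then $f(\alpha,\beta)=f(\alpha v,\beta)+f(\alpha,\beta v)$.
\item $f(\alpha,\beta)=f(\beta,\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (i) follows from \eqref{e:psi}.

In (ii), all three terms vanish if $\alpha\cap\beta\ne\emptyset$ or $\alpha\cup\beta\notin J$. Otherwise $\alpha v$, $\beta v$ and $\alpha\cup\beta$ are all simplices. Since $J$ is a flag complex, $\alpha\cup\beta\cup\{v\}$ is a simplex. In the sum defining $f(\alpha v,\beta)$, the terms with $v\notin\gamma$ add up to $f(\alpha,\beta)$, and the others add up to $f(\alpha,\beta v)$.

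For (iii) we need only consider disjoint simplices whose union lies in $J$. We induct on the size of the first argument, starting from (i). By (ii) and the inductive hypothesis,
\[
f(\alpha v,\beta)=f(\alpha,\beta)+f(\alpha,\beta v)=f(\beta,\alpha)+f(\beta v,\alpha)=f(\beta,\alpha v).\qedhere
\]
\end{proof}

\subsection{A cycle of disjoint pairs}
Let $g_v$ be the automorphism of $OJ$ that exchanges $v^+$ with $v^-$ and fixes the other vertices. Define commuting chain maps $x_v=1+g_v$, and put $x_\alpha=\prod_{v\in\alpha}x_v$. Write $\sigma^+$ and $M^+$ for the lifts of a simplex $\sigma$ and of $M$ in which all signs are positive. If $\alpha\not\subseteq\sigma$, then $x_\alpha\sigma^+=0$. If $\alpha\subseteq\sigma$, then $x_\alpha\sigma^+$ is the sum of the lifts of $\sigma$ that are positive on $\sigma-\alpha$. Define
\begin{equation}\label{e:omega}
\Omega=\sum_{\alpha,\beta\in J}f(\alpha,\beta)\;x_\alpha M^+\otimes x_\beta M^+\ \in\ C_k(OJ)\otimes C_k(OJ).
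\end{equation}

\begin{lemma}\label{l:cycle}
The chain $\Omega$ is a cycle in $OJ\times OJ$ and is invariant under the interchange of factors. If a cell $a\times b$ occurs in $\Omega$, then $a\cap b=\emptyset$.
\end{lemma}

\begin{proof}
Each summand in \eqref{e:omega} is a product of cycles, and the invariance follows from Lemma~\ref{l:f}(iii).

Fix $k$-simplices $\sigma,\tau$ of $M$ and a vertex $v\in\sigma\cap\tau$. For $\alpha\subseteq\sigma-\{v\}$ and $\beta\subseteq\tau-\{v\}$, put $\xi=x_\alpha\sigma^+$ and $\eta=x_\beta\tau^+$. Since $f(\alpha v,\beta v)=0$, the part of $\Omega$ lying over $\sigma\times\tau$ is the sum, over such $\alpha$ and $\beta$, of
\[
f(\alpha,\beta)\,\xi\otimes\eta+f(\alpha v,\beta)\,x_v\xi\otimes\eta+f(\alpha,\beta v)\,\xi\otimes x_v\eta .
\]
By Lemma~\ref{l:f}(ii), this expression equals
\[
f(\alpha v,\beta)\,g_v\xi\otimes\eta+f(\alpha,\beta v)\,\xi\otimes g_v\eta .
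\]
Every simplex of $\xi$ and of $\eta$ contains $v^+$. So in each cell $a\times b$ of $\Omega$ over $\sigma\times\tau$, the simplices $a$ and $b$ have opposite signs at $v$. This holds for every $v\in\sigma\cap\tau$, so $a\cap b=\emptyset$.
\end{proof}

Thus the unordered pairs $\{a,b\}$ such that $a\times b$ occurs in $\Omega$ form a cycle $\Sigma$ as in Definition~\ref{d:obstructor}(i). When $k=\dim J$ and $\phi$ is the characteristic function of a simplex of $M$, we have $\psi=\phi$, and $\Sigma$ is the cycle used in \cite{ados}.

\subsection{Evaluating the obstruction}
Order the vertices of $OJ$ so that $v^-<v^+<w^-<w^+$ whenever $v<w$. Place them in this order on the moment curve in $\rr^{2k}$, and extend linearly to a general position map $h$ on the $k$-skeleton. The images of two disjoint $k$-simplices meet in one point if their vertices alternate along the curve, and are disjoint otherwise. The count below follows the method of \cite[\S\S3--4]{ados}.

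\begin{lemma}\label{l:count}
$\sum_{\{a,b\}\in\Sigma}|h(a)\cap h(b)|\equiv\phi(M)\pmod 2$.
\end{lemma}

\begin{proof}
For simplices $a=\{a_0<\dots<a_k\}$ of $OJ$ and $\tau=\{t_0<\dots<t_k\}$ of $J$, put $\mu(a\otimes\tau)=1$ if
\[
a_0\le t_0^-<a_1\le t_1^-<\dots<a_k\le t_k^-,
\]
and $\mu(a\otimes\tau)=0$ otherwise. Extend $\mu$ linearly. If $b=\{b_0<\dots<b_k\}$ is a lift of $\tau$ disjoint from $a$, then $a_i<b_j$ if and only if $a_i\le t_j^-$. So $\mu(a\otimes p(b))=1$ exactly when $a_0<b_0<\dots<a_k<b_k$. The sum in the lemma is therefore congruent to $\mu((1\otimes p)\Omega)$.

We have $p\,x_\beta=0$ for $\beta\ne\emptyset$. Also $f(\alpha,\emptyset)=\psi(\alpha)$ vanishes when $\dim\alpha<k$, while $x_\alpha M^+=0$ when $\dim\alpha>k$. Hence
\[
(1\otimes p)\Omega=\sum_{\sigma,\tau\in M}\phi(\sigma)\;x_\sigma\sigma^+\otimes\tau .
\]
Let $\sigma=\{v_0<\dots<v_k\}$. Since $x_\sigma\sigma^+$ is the sum of all lifts of $\sigma$, we get $\mu(x_\sigma\sigma^+\otimes\tau)=n_0\cdots n_k$, where $n_i$ is the number of signs $\varepsilon$ with $t_{i-1}^-<v_i^\varepsilon\le t_i^-$. (For $i=0$, omit the first inequality.) Now $n_0$ is odd exactly when $v_0=t_0$, and for $i>0$, $n_i$ is odd exactly when $v_i\in\{t_{i-1},t_i\}$. By induction on $i$, all the $n_i$ are odd if and only if $\sigma=\tau$. So $\mu((1\otimes p)\Omega)=\sum_{\sigma\in M}\phi(\sigma)$.
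\end{proof}

\begin{theorem}\label{t:vk}
Let $J$ be a finite flag complex with $\rH_k(J;\zz/2)\ne0$, where $k\ge0$. Then the $k$-skeleton of $OJ$ is a $2k$-obstructor.
\end{theorem}

\begin{proof}
If $k=0$, then $OJ$ has at least three vertices, and we take for $\Sigma$ the three pairs formed from three of them. If $k\ge1$, choose $M$ and $\phi$ with $\phi(M)=1$. Lemmas~\ref{l:cycle} and~\ref{l:count} give (i) and (ii) of Definition~\ref{d:obstructor}, and (iii) is vacuous.
\end{proof}

\section{Lowering the dimension of a thickening}\label{s:thick}

From here on manifolds are PL, and coefficients are integral unless indicated. In this section $X$ is a finite connected CW complex of dimension at most $n$, where $n\ge4$, and $\Gamma=\pi_1(X)$. We use Stallings' theorem on embedding up to homotopy.

\begin{theorem}[\cite{stallings}; see also \cite{hudson,wall}]\label{t:stallings}
Let $Z$ be an $m$-manifold with $m\ge n+3$. Any $(2n-m+1)$-connected map $X\to Z$ is homotopic to a homotopy equivalence onto a compact subpolyhedron of the interior of $Z$ of dimension at most $n$.
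\end{theorem}

\subsection{The self-intersection class}\label{ss:lambda}
Let $\wt X$ be the universal cover, and put $H=H^n_c(\wt X)$. Let $\Gamma$ act diagonally on products. Computing with finitely supported cellular cochains, we find
\begin{equation}\label{e:G}
G(X):=H_c^{2n}\bigl((\wt X\times\wt X)/\Gamma\bigr)=(H\otimes H)_\Gamma=H^n(X;H),
\end{equation}
where the subscript denotes coinvariants. The interchange of factors induces an involution $\iota$ of $G(X)$. The pair $(G(X),\iota)$ is a homotopy invariant of $X$.

Let $g$ map $X$ to the interior of an oriented $2n$-manifold $Z$. Suppose we are given a regular covering $\wt Z\to Z$ with group $\Gamma$ and an equivariant lift $\wt g:\wt X\to\wt Z$. (When $g$ is an isomorphism on $\pi_1$, we use the universal cover.) The lift is proper. So the diagonal has compact preimage under
\[
\wt g\times\wt g:(\wt X\times\wt X)/\Gamma\longrightarrow(\wt Z\times\wt Z)/\Gamma ,
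\]
and its Thom class pulls back to an element $\lambda(g)\in G(X)$, the \emph{self-intersection class}. It has the following properties.
\begin{enumerate}[(a)]
\item It can be computed from $\wt g'\times\wt g$ for any $g'$ homotopic to $g$, since a homotopy lifts to a proper equivariant homotopy. Likewise it depends only on the homotopy class of $g$. If $X$ is simplicial and $g,g'$ are in general position, then $\pm\lambda(g)$ is represented by the cochain whose value on a product $e\times e'$ of $n$-simplices of $\wt X$ is the intersection number $\wt g'(e)\cdot\wt g(e')$.
\item It is unchanged if $Z$ is replaced by a codimension $0$ submanifold whose interior contains $g(X)$.
\item It satisfies $\iota\lambda(g)=\lambda(g)$. Indeed, $\dim Z$ is even, so the interchange of factors preserves the orientation of $\wt Z\times\wt Z$. It fixes the diagonal, so it preserves the Thom class.
\end{enumerate}

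By a \emph{handlebody model} for $X$ we mean a homotopy equivalence $g:X\to Z$, where $Z$ is a compact oriented $2n$-manifold built from handles of index at most $n$ and $g(X)$ lies in its interior. The dual handles have index at least $n$, so $(Z,\partial Z)$ is $(n-1)$-connected.

\begin{lemma}\label{l:compress}
If $X$ has a handlebody model $g:X\to Z$ with $\lambda(g)=0$, then $X$ is homotopy equivalent to a compact $(2n-1)$-manifold.
\end{lemma}

\begin{proof}
We may assume that $X$ is simplicial. Deform $g$ to a map $g'$ that takes the $(n-1)$-skeleton into $\partial Z$, and put $g$ and $g'$ in general position. The Hurewicz theorem and Poincar\'e duality give
\[
\pi_n(Z,\partial Z)\cong H_n(\wt Z,\partial\wt Z)\cong H^n_c(\wt Z)\cong H .
\]
Under these isomorphisms a relative cycle $y$ goes, up to a fixed sign, to the class of the cochain $e'\mapsto y\cdot\wt g(e')$. The only obstruction to deforming $g$ into $\partial Z$ is the class in $H^n(X;H)$ of the cochain $e\mapsto[\wt g'(e)]$. By \eqref{e:G} and (a), this class is $\pm\lambda(g)=0$.

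So $g$ is homotopic to a map $X\to\partial Z$. Since $n\ge4$, the inclusion $\partial Z\to Z$ is an isomorphism on $\pi_1$ and $\pi_2$. Hence $X\to\partial Z$ is $2$-connected. Apply Theorem~\ref{t:stallings} with $m=2n-1\ge n+3$, and take a regular neighborhood of the resulting subpolyhedron of $\partial Z$.
\end{proof}

\subsection{Changing the class by plumbing}

\begin{lemma}\label{l:plumb}
Let $g$ be a map from $X$ to the interior of a connected oriented $2n$-manifold $Z$ that is an isomorphism on $\pi_1$. For any $\eta\in G(X)$, there is a handlebody model for $X$ with self-intersection class $\lambda(g)+\eta+\iota\eta$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:stallings} with $m=2n$, and by (a) and (b), we may assume that $X$ is a simplicial complex embedded in $Z$ and that $Z$ is its regular neighborhood. The group $G(X)$ is generated by the classes $u$ dual to the cells $e\times e'$, where $e,e'$ are $n$-simplices of $\wt X$. Write $\eta$ as a sum of terms $\pm u$.

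For each term choose interior points $y\in e$ and $y'\in e'$, so that all the chosen points have distinct images in $X$. Make these images vertices of a subdivision of $X$, and give $Z$ the associated handle decomposition, whose indices are at most $n$. The $0$-handle at such a vertex is a copy of $D^n\times D^n$. It meets $X$ in $D^n\times0$ and meets the other handles in $\partial D^n\times D^n$.

For each term, plumb its two $0$-handles together: identify them by an orientation-preserving homeomorphism that interchanges the factors. The two sheets of $X$ now cross at one point. Composing the identification with a reflection in each factor reverses the sign of the crossing, so either sign can be achieved. We obtain an oriented manifold $Z'$, with handles of index at most $n$, and a map $g':X\to Z'$.

Plumbing $\wt Z$ at all $\Gamma$-translates of the pairs $(y,y')$ gives a $\Gamma$-covering of $Z'$ and a lift of $g'$. The preimage of the diagonal now consists of the diagonal of $(\wt X\times\wt X)/\Gamma$ and, for each term, the two isolated points $(y,y')$ and $(y',y)$. The diagonal contributes $\lambda(g)$ to $\lambda(g')$, because $Z\to Z'$ is an orientation-preserving local homeomorphism near $X$. The two points contribute $\pm(u+\iota u)$. With suitable signs, $\lambda(g')=\lambda(g)+\eta+\iota\eta$.

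Up to homotopy, $Z'$ is $X$ with one arc attached for each term. Slide one end of the arc along the projection of a path in $\wt X$ from $y'$ to $y$. This exhibits $Z'$ as the wedge of $X$ with circles over which the covering is trivial. These circles are homotopic to disjoint embedded circles in $\partial Z'$, which have product neighborhoods because $Z'$ is oriented. Attach $2$-handles along them to get $Z''$. Then $X\to Z''$ is a handlebody model, and the universal cover of $Z''$ restricts to the given covering of $Z'$. By (b), its self-intersection class is $\lambda(g')$.
\end{proof}

\begin{theorem}\label{t:odd}
Let $g$ be as in Lemma~\ref{l:plumb}. If $\lambda(g)$ is annihilated by an odd integer, then $X$ is homotopy equivalent to a compact $(2n-1)$-manifold.
\end{theorem}

\begin{proof}
Suppose $(2j+1)\lambda(g)=0$, and put $\eta=j\lambda(g)$. By (c), $\lambda(g)+\eta+\iota\eta=0$. Apply Lemmas~\ref{l:plumb} and~\ref{l:compress}.
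\end{proof}

\begin{remark}
The tools in this section are classical. Wall \cite{wall} lowers the dimension of a thickening by pushing it into its boundary. The plumbing is a form of van Kampen's finger move. Krushkal \cite{krushkal} relates the intersection pairing of a thickening to the van Kampen obstruction.
\end{remark}

\section{A thickening of the Salvetti complex}\label{s:model}

Let $A$ be any Artin group, and put $n=d+1$. We shall construct a $2n$-manifold homotopy equivalent to $\sal S$ in which the complement of a cone on $L$ can be pushed off itself. It is a manifold of regular orbits in a $2n$-dimensional $W$-invariant slice through the Davis complex.

\subsection{The Davis chamber}
Give $\cc^S$ the complex bilinear form with $\langle e_s,e_t\rangle=-\cos(\pi/m_{st})$ on the standard basis. For $T\subseteq S$, regard $\cc^T$ and $\rr^T$ as coordinate subspaces. Put
\[
\ell_s(z)=1-2\langle e_s,z\rangle,\qquad s\cdot z=z+\ell_s(z)e_s .
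\]
Then $\ell_t(s\cdot z)=\ell_t(z)-2\langle e_s,e_t\rangle\ell_s(z)$, which is the formula for the dual of the geometric representation of $W$. If $T$ is spherical, the form is positive definite on $\rr^T$, so
\[
\Phi_T:\cc^S\to\cc^T\times(\cc^S/\cc^T),\qquad z\mapsto\bigl((\ell_s(z))_{s\in T},\,z+\cc^T\bigr)
\]
is an affine isomorphism. In these coordinates the elements of $T$ act by the complexified reflection representation of $W_T$ on the first factor, and trivially on the second. In particular the Coxeter relations hold, and we have an affine action of $W$ on $\cc^S$. Define
\[
K=\{x\in[0,\infty)^S\mid \supp x\text{ is spherical and }\ell_s(x)\ge0\text{ for all }s\in S\}.
\]
For $x\in K$ put $T(x)=\{s\mid\ell_s(x)=0\}$. If $x_s=0$, then $\ell_s(x)\ge1$. So $T(x)\subseteq\supp x$, and $T(x)$ is spherical. Put $K_T=\{x\in K\mid T\subseteq T(x)\}$ and $\partial K=\bigcup_{T\neq\emptyset}K_T$. The space $K$ is a realization of the fundamental chamber of the Davis complex \cite{dbook}.

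\begin{lemma}\label{l:K}
The chamber $K$ has the following properties.
\begin{enumerate}[\upshape(i)]
\item It is a compact polyhedron and is the cone on $\partial K$, and $\partial K\cong L$.
\item For spherical $T$, the polyhedron $K_T$ is contractible and has dimension at most $n-|T|$.
\item If $T=T(x)$, then near $x$ the map $\Phi_T$ identifies $K$ with the product of $[0,\infty)^T$ and a polyhedron.
\item The group $W$ acts properly on an invariant open subset of $\cc^S$ containing $K$. If $x$ and $wx$ both lie in $K$, then $w\in W_{T(x)}$ and $wx=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x\ne0$ be a nonnegative vector with spherical support. Since $\langle x,x\rangle>0$, some $\langle e_s,x\rangle$ is positive. So the ray through $x$ meets $K$ in a compact segment, and meets $\partial K$ just at the far endpoint. These rays are parameterized by $L$.

(ii) The equations $\ell_s=0$, $s\in T$, have a unique solution in $\rr^T$. It lies in $K_T$, because the inverse of a positive definite matrix with nonpositive off-diagonal entries has nonnegative entries. The set $K_T$ is the union of the convex sets $K_T\cap\rr^{T'}$, where $T'\supseteq T$ is spherical. Each of them contains this solution and has dimension at most $|T'|-|T|$.

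(iii) Near $x$, the inequalities $\ell_s\ge0$ with $s\notin T$ are automatic. The coordinates indexed by $T$ are positive, so small real changes in them affect neither nonnegativity nor the support.

(iv) The map $z\mapsto(\operatorname{Re}\ell_s(z))_{s\in S}$ is equivariant. It takes $x\in K$ to a point of the fundamental chamber of the Tits cone with finite stabilizer $W_{T(x)}$. Such a point lies in the interior of the Tits cone, where $W$ acts properly, and the chamber meets each orbit at most once \cite[Appendix~D]{dbook}.
\end{proof}

Define
\begin{equation}\label{e:XY}
X=\bigcup_{T}K_T\times\sal T,\qquad Y=\bigcup_{T\ne\emptyset}K_T\times\sal T,
\end{equation}
where $T$ is spherical and the unions are taken in $K\times\sal S$. By (ii), $X$ is a finite complex of dimension at most $n$. It is built by attaching one copy of $K_T\times D^{|T|}$ along $K_T\times\partial D^{|T|}$ for each cell of $\sal S$. Since each $K_T$ is contractible, the projection $X\to\sal S$ is a homotopy equivalence. As $\sal\emptyset$ is a point,
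\begin{equation}\label{e:union}
X=Y\cup K,\qquad Y\cap K=\partial K .
\end{equation}

\subsection{An invariant slice}
Put $E=\rr^{2n}$. Choose a real linear map $q:\cc^S\to E$ such that any $2n$ of the vectors $q(e_s),q(ie_s)$ are independent. It is onto, since $|S|\ge n$.

For spherical $T$, the difference of two points of $K_T+\cc^T$ involves at most $2|T|+2(n-|T|)=2n$ real coordinates. So $q$ is injective on $K_T+\cc^T$, and in particular on $K$. The coordinates $\Phi_T$ show that distinct points of $K_T$ are distinct modulo $\cc^T$. Hence $K_T$ embeds in $E/q(\cc^T)$.

\begin{lemma}\label{l:section}
There is a PL map $c:E\to\cc^S$ with $qc=\id$ and $cq|_K=\id$ such that, for every $x\in K$,
\begin{equation}\label{e:adapted}
c(z+q(v))=c(z)+v\quad\text{for all $z$ near $q(x)$ and all small $v\in\cc^{T(x)}$.}
\end{equation}
\end{lemma}

\begin{proof}
A section of a linear surjection amounts to a map into its kernel. So a PL section over a compact polyhedron extends to a PL section over the whole space. In particular $q$ has a PL section $c$ with $cq|_K=\id$.

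We arrange \eqref{e:adapted} on the sets $K_T$ one at a time, in order of decreasing $|T|$. Suppose it holds on the union $F$ of the sets that precede $K_T$. Choose a PL section of $E\to E/q(\cc^T)$ whose image $E_0$ contains $q(K_T)$. Each $z\in E$ is uniquely of the form $z_0+q(v)$ with $z_0\in E_0$ and $v\in\cc^T$. Define a PL section $c'$ of $q$ by
\[
c'(z_0+q(v))=c(z_0)+v .
\]
If $x\in K_T\cap F$, then $c'=c$ near $q(x)$, by \eqref{e:adapted}. If $x\in K_T-F$, then $T(x)=T$, so $c'$ satisfies \eqref{e:adapted} at $x$. In this case, Lemma~\ref{l:K}(iii) shows that each $y\in K$ near $x$ has the form $y_0+v$ with $y_0\in K_T$ and $v\in\rr^T$. Hence $c'(q(y))=y_0+v=y$.

It follows that for small compact polyhedral neighborhoods $N_1$ of $q(F)$ and $N_2$ of $q(K_T)$, the sections $c$ and $c'$ agree on $(N_1\cup q(K))\cap N_2$. Use $c$ on $N_1\cup q(K)$, use $c'$ on $N_2$, and extend over $E$. The new section satisfies \eqref{e:adapted} on $F\cup K_T$.
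\end{proof}

The image $B=c(E)$ is a PL copy of $\rr^{2n}$ containing $K$. Orient it. Let $x\in K$ and $T=T(x)$. By \eqref{e:adapted}, near $x$ the map $\Phi_T$ identifies $B$ with the product of $\cc^T$ and a polyhedron. So $W_T$ preserves the germ of $B$ at $x$. It also preserves the orientation of the germ, since it acts through the connected group $GL(\cc^T)$.

\begin{lemma}\label{l:Q}
If $B_0$ is a sufficiently small compact polyhedral neighborhood of $K$ in $B$, then the polyhedron $Q=WB_0$ coincides with $B$ in a neighborhood of $K$.
\end{lemma}

\begin{proof}
Take $B_0$ inside the open set of Lemma~\ref{l:K}(iv). Its translates form a locally finite family there, and only finitely many of them meet $K$. For $w\in W$, let $O_w$ be the open set of points at which $B$ and $w^{-1}B$ have the same germ. By Lemma~\ref{l:K}(iv) and the preceding paragraph, $K\cap w^{-1}K\subseteq O_w$. After shrinking $B_0$, we have $B_0\cap w^{-1}K\subseteq O_w$ for all $w$. Then any translate $wB_0$ that contains a point $x\in K$ lies in $B$ near $x$.
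\end{proof}

\subsection{The manifold of regular orbits}
Choose a $W$-invariant triangulation of $Q$ by linear simplices in which each $K_T$ is a subcomplex. For a simplex $\kappa$ of $K$, let $T(\kappa)$ be the value of $T(x)$ on its interior, and let $\st\kappa$ be its open star in $Q$. After barycentric subdivisions, we may assume the following.
\begin{itemize}
\item $Q/W$ is a simplicial complex containing $K$ and $\partial K$ as full subcomplexes.
\item The open star of $\kappa$ in $Q/W$ is $(\st\kappa)/W_{T(\kappa)}$.
\item Each $\st\kappa$ is an open subset of $B$.
\end{itemize}
Let $D\subseteq Q/W$ be the subcomplex of orbits with nontrivial stabilizer. It meets $K$ in $\partial K$. Put
\[
Z_\kappa=\bigl((\st\kappa)/W_{T(\kappa)}\bigr)-D,\qquad Z=\bigcup_{\kappa\subseteq K}Z_\kappa,\qquad Z^\partial=\bigcup_{\kappa\subseteq\partial K}Z_\kappa .
\]
Each $Z_\kappa$ is the quotient of an open subset of $B$ by a free, orientation-preserving action of a finite group. So $Z$ is a $2n$-manifold, and it inherits an orientation from $B$.

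\begin{proposition}\label{p:model}
There is a homotopy equivalence $g:X\to Z$ such that $g|_Y$ is homotopic to a map whose image is disjoint from $g(Y)$.
\end{proposition}

\begin{proof}
Let $x$ be the barycenter of a simplex $\kappa$ of $K$, and put $T=T(\kappa)$. Radial rescaling from $x$ identifies $\st\kappa$ equivariantly with the tangent cone of $B$ at $x$. By $\Phi_T$, this tangent cone is $\cc^T\times C$ for a cone $C$, and $K$ corresponds to $[0,\infty)^T\times C'$ for a subcone $C'$. Hence
\[
(Z_\kappa,\ Z_\kappa\cap K)\cong\bigl((\mathcal M_T/W_T)\times C,\ (0,\infty)^T\times C'\bigr).
\]
By subsection~\ref{ss:artin}, $Z_\kappa$ is aspherical, and its fundamental group, based at the contractible subspace $Z_\kappa\cap K$, is $A_T$. The generator $a_s$ is represented by the image of any small half circle $y-\varepsilon e^{it}e_s$, $0\le t\le\pi$, where $y\in K\cap\st\kappa$ and $T(y)=\{s\}$. So when $\kappa$ is a face of $\kappa'$, the inclusion $Z_{\kappa'}\subseteq Z_\kappa$ induces the standard homomorphism $A_{T(\kappa')}\to A_{T(\kappa)}$.

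Let $X_\kappa\subseteq X$ be the preimage of the open star of $\kappa$ in $K$. It deformation retracts radially onto $\{x\}\times\sal T$, and $X_\kappa\cap K$ is contractible. Thus $\{X_\kappa\}$ and $\{Z_\kappa\}$ are two diagrams of aspherical spaces with contractible base subspaces, and they have the same diagram of fundamental groups.

Such diagrams are connected by natural weak equivalences. Indeed, suppose $V$ is aspherical with contractible base subspace $V_0$. Let $\Pi$ be its fundamental groupoid and $\Pi_0$ the full subgroupoid on the points of $V_0$. Then
\[
V\leftarrow|\operatorname{Sing}V|\to B\Pi\leftarrow B\Pi_0\to B\pi_1(V)
\]
are weak equivalences, natural in $(V,V_0)$.

By fullness, the $Z_\kappa$ are the nonempty intersections of members of the open cover of $Z$ indexed by the vertices of $K$. The same holds for the $X_\kappa$, and for the subdiagrams indexed by $\partial K$. So each of these unions is the homotopy colimit of its diagram \cite[\S4.G]{hatcher}. Since $Y\subseteq\bigcup_{\kappa\subseteq\partial K}X_\kappa$, we obtain a homotopy equivalence $g:X\to Z$ with $g(Y)\subseteq Z^\partial$.

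Finally, let $r:Q/W\to[0,1]$ be the simplicial map that sends the vertices of $\partial K$ to $0$ and the others to $1$. Then $r^{-1}(0)=\partial K\subseteq D$, so $Z^\partial=r^{-1}((0,1))-D$. Because $D$ is a subcomplex, the join lines give a homeomorphism
\[
Z^\partial\cong U\times(0,1),\qquad U=r^{-1}(1/2)-D .
\]
The compact set $g(Y)$ can be pushed off itself along the second factor.
\end{proof}

The hypersurface $U$ plays the role of the $(2d+1)$-manifold that is glued together from spherical pieces in \cite{le,dls}.

\section{The action dimension of $A$}

Part (1) of the Main Theorem is the first statement below. The second applies it to links, in the manner of \cite[\S6]{ados}. By convention, $\rH_{-1}(\emptyset;\zz/2)=\zz/2$.

\begin{theorem}\label{t:lower}
Let $A$ be an Artin group with nerve $L$. If $\rH_k(L;\zz/2)\neq0$, then
\[
\actdim A\ge\obdim A\ge2k+2 .
\]
Moreover, if $T$ is a nonempty spherical subset with $r$ irreducible components and $\rH_j(\Lk_LT;\zz/2)\ne0$, then $\actdim A\ge2(j+1+|T|)-r$.
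\end{theorem}

\begin{proof}
The complex $L_\oslash$ is flag and is homeomorphic to $L$. By Theorem~\ref{t:vk}, the $k$-skeleton of $OL_\oslash$ is a $2k$-obstructor. The first statement now follows from Theorem~\ref{t:dh} and \eqref{e:bkk}.

For the second, let $\alpha$ be the $(r-1)$-simplex of $L_\oslash$ spanned by the components of $T$. Its link $J$ is a flag complex. An interior point of $\alpha$ is an interior point of the simplex $T$. Computing local homology at this point in both triangulations gives $\rH_k(J;\zz/2)\ne0$ for $k=j+|T|-r$. If $k=-1$, then $j=-1$ and $|T|=r$, and the asserted bound is $r$. It holds because $A$ contains $A_T\cong\zz^r$. If $k\ge0$, then $OL_\oslash$ contains the join of $\alpha^+$ with the $k$-skeleton of $OJ$. By Theorem~\ref{t:vk} and $r$ applications of the Cone Lemma, this join is a $(2k+r)$-obstructor. So $\actdim A\ge2k+r+2=2(j+1+|T|)-r$.
\end{proof}

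The Action Dimension Conjecture \cite{do} states that $\actdim\Gamma\ge2i$ whenever the $i$th $\ell^2$-Betti number of $\Gamma$ is nonzero.

\begin{corollary}\label{c:adc}
The Action Dimension Conjecture holds for every Artin group that satisfies the $K(\pi,1)$-Conjecture. In particular, it holds for all right-angled Artin groups.
\end{corollary}

\begin{proof}
For such a group, Davis and Leary \cite{dl} proved that the $i$th $\ell^2$-Betti number equals $\dim\rH_{i-1}(L;\mathbb Q)$. If this is nonzero, then $\rH_{i-1}(L;\zz/2)\ne0$ by the universal coefficient theorem. Apply Theorem~\ref{t:lower}.
\end{proof}

The next theorem contains part (2) of the Main Theorem.

\begin{theorem}\label{t:upper}
Let $A$ be an Artin group with nerve $L$ of dimension $d$.
\begin{enumerate}[\upshape(i)]
\item If $d\ge3$ and $H_d(L;\zz/2)=0$, then $\sal S$ is homotopy equivalent to a compact $(2d+1)$-manifold.
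\item Suppose that $d\ne2$ and that the $K(\pi,1)$-Conjecture holds for $A$. Then $\actdim A=2d+2$ if $\rH_d(L;\zz/2)\ne0$, and $\actdim A\le2d+1$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $L$ is $d$-dimensional, $H_d(L;\zz/2)=\operatorname{Hom}(H^d(L),\zz/2)$. So $H^d(L)$ is finite, of odd order $m$. Let $n=d+1$, let $X$ and $Y$ be as in \eqref{e:XY}, and let $g:X\to Z$ be given by Proposition~\ref{p:model}. By Theorem~\ref{t:odd}, it suffices to show that $m\lambda(g)=0$.

Let $\wt Y$ be the preimage of $Y$ in $\wt X$. Put $H=H^n_c(\wt X)$ and $H'=H^n_c(\wt Y)$. By \eqref{e:union} and Lemma~\ref{l:K}(i), the group $H^n_c(\wt X,\wt Y)$ is a direct sum of copies of $H^n(K,\partial K)\cong H^d(L)$. Hence the restriction $H\to H'$, which is onto, has kernel $I$ annihilated by $m$. Tensor products and coinvariants are right exact. So the kernel of the restriction
\[
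G(X)=(H\otimes H)_A\longrightarrow(H'\otimes H')_A=H^{2n}_c\bigl((\wt Y\times\wt Y)/A\bigr)
\]
is generated by the images of $I\otimes H$ and $H\otimes I$, and it too is annihilated by $m$.

As in property (a) of subsection~\ref{ss:lambda}, the restriction of $\lambda(g)$ can be computed from $\wt g'\times\wt g$ for any $g':Y\to Z$ homotopic to $g|_Y$. By Proposition~\ref{p:model}, we can choose $g'$ so that this map misses the diagonal. So $\lambda(g)$ lies in the kernel, and $m\lambda(g)=0$.

(ii) The manifold $Z$ is now a model for $BA$, so $\actdim A\le2d+2$. If $\rH_d(L;\zz/2)\ne0$, equality holds by Theorem~\ref{t:lower}. Suppose $\rH_d(L;\zz/2)=0$. If $d\ge3$, then $A$ acts properly on the universal cover of the interior of the manifold in (i), which is contractible. If $d=1$, then $L$ is a forest, so $H^1(L)=0$, and Le's theorem \cite[Theorem~1]{le} gives $\actdim A\le3$. If $d=0$, then $A\cong\zz$.
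\end{proof}

Combining the last two theorems gives exact values below $2d+2$.

\begin{corollary}\label{c:exact}
Suppose that $d\ne2$, that the $K(\pi,1)$-Conjecture holds for $A$, and that $\rH_d(L;\zz/2)=0$. If some irreducible spherical subset $T$ has $\rH_{d-|T|}(\Lk_LT;\zz/2)\ne0$, then $\actdim A=2d+1$.
\end{corollary}

\begin{example}
Let $d\ge3$. Attach a $d$-cell to $S^{d-1}$ by a map of odd degree $m>1$, and let $L$ be a flag triangulation of this Moore space with a vertex $v$ inside the $d$-cell. Label a nonempty set of pairwise disjoint edges by arbitrary integers $m_{st}\ge3$. Label the other edges by $2$, and put $m_{st}=\infty$ for nonadjacent vertices. The nerve of the resulting Coxeter system is $L$, so the $K(\pi,1)$-Conjecture holds by \cite{cd}. Corollary~\ref{c:exact} with $T=\{v\}$ gives $\actdim A=2d+1$. The upper bounds of \cite{ados,le,dls} do not apply, since $A$ is not right-angled and $H^d(L;\zz)=\zz/m$. The example also shows that the coefficients $\zz/2$ in Theorem~\ref{t:lower} cannot be replaced by $\zz/p$ for an odd prime $p$.
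\end{example}

\end{document}
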